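\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rm}{{\mathbb R}}

\begin{document}
\title{A Short Proof of Scattering for Radial NLW\\ with Decaying Inward Energy\footnote{MSC classes: 35L71, 35L05}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a finite-energy radial solution of $\partial_t^2u-\Delta u=-|u|^{p-1}u$ in three space dimensions, with $3\leq p<5$. R.~Shen proved that $u$ scatters forward in time if its initial inward energy density is integrable against $|x|^\kappa$ for some $\kappa\geq\kappa_0(p)=\frac{5-p}{p+1}$. For $\kappa>\kappa_0(p)$ he also obtained a global $L^pL^{2p}$ bound and a rate of convergence. We give a short, self-contained proof of the whole theorem, with the endpoint and the same rate. The main observation is that the integral of the absolute value of the nonlinearity along a characteristic line is a square integrable function of the line. Scattering follows by dominated convergence, and the rate by H\"older's inequality.
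\end{abstract}

\section{Introduction}

\subsection{Background}

We study radial, real-valued solutions of the defocusing wave equation
\[
 \left\{\begin{array}{ll} \partial_t^2 u - \Delta u = - |u|^{p-1}u, & (x,t) \in \Rm^3 \times \Rm; \\
 (u,u_t)|_{t=0} = (u_0,u_1), & \end{array}\right.\quad (CP1)
\]
where $3\leq p<5$ and the conserved energy
\[
 E=\int_{\Rm^3}\left(\frac12|\nabla u|^2+\frac12|u_t|^2+\frac{1}{p+1}|u|^{p+1}\right)dx
\]
is finite. These solutions are global. The results recalled below show that they scatter in $\dot H^1\times L^2$ when the energy density of the data is integrable against a weight $|x|^\kappa$.

\paragraph{Non-radial data} The conformal conservation law covers $\kappa=2$, see Ginibre and Velo \cite{GVconf}. Yang \cite{Yang} reached a range of exponents $\kappa\in(1,2)$ by the method of Dafermos and Rodnianski \cite{DR}. Shen \cite{Snonradial} treated $\kappa>\frac{5-p}{2}$ for $3<p<5$.

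\paragraph{Radial data} Shen \cite{Sdist} developed a theory of inward and outward energies for radial solutions and deduced scattering for $\kappa>\kappa_0(p)=\frac{5-p}{p+1}$. In \cite{Sinward} he showed that only the inward energy needs a weight, included the endpoint, and found a rate of convergence. This is Theorem \ref{main} below. His proof of scattering is by contradiction. The energy distribution theorem of \cite{Sdist} locates the energy that fails to scatter, and decay estimates for the outward energy exclude it. For the rate he treats large, medium and small radii by three different arguments.

The endpoint scattering result was later proved with a weight on the full energy, in dimensions $3$ to $6$ by Shen \cite{Shigh} and for some subconformal powers by Li and Shen \cite{LS}. These proofs also divide space into regions. They use characteristic lines near the light cone and Morawetz estimates for the energy further inside. We know of no other proof of the rate in \cite{Sinward}.

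\subsection{Main Results}

We write $\mathbf S_L(t)$ for the free wave group on $\dot H^1\times L^2(\Rm^3)$.

\begin{theorem}[Shen {\cite[Theorem 1.3]{Sinward}}]\label{main}
Let $3\leq p<5$ and $\kappa_0\leq\kappa<1$, where $\kappa_0=\frac{5-p}{p+1}$. Suppose that $u$ is a radial solution of (CP1) with finite energy $E$ and
\[
 K=\int_{\Rm^3}\max\{1,|x|^\kappa\}\left(\left|\frac{x}{|x|}\cdot\nabla u_0+\frac{u_0}{|x|}+u_1\right|^2+\frac{2}{p+1}|u_0|^{p+1}\right)dx<\infty .
\]
\begin{itemize}
\item[(a)] There is a pair $(v_0,v_1)\in\dot H^1\times L^2(\Rm^3)$ such that
\[
 \lim_{t\to+\infty}\big\|(u(t),u_t(t))-\mathbf S_L(t)(v_0,v_1)\big\|_{\dot H^1\times L^2}=0 .
\]
\item[(b)] If $\kappa>\kappa_0$, then $u\in L^pL^{2p}(\Rm^+\times\Rm^3)$, and for all $t>0$
\[
 \big\|(u(t),u_t(t))-\mathbf S_L(t)(v_0,v_1)\big\|_{\dot H^1\times L^2}
 \leq\|u\|^p_{L^pL^{2p}([t,\infty)\times\Rm^3)}\leq Ct^{-\frac{p+1}{p+3}(\kappa-\kappa_0)} .
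\]
The constant $C$ depends only on $p,\kappa,E,K$.
\end{itemize}
\end{theorem}

Our contribution is the proof. It takes from the literature only the existence theory of (CP1) and elementary facts about radial Sobolev functions. It needs no energy flux formula, energy distribution theorem or decay of the outward energy. The endpoint requires no separate argument, and all radii are covered by the same inequalities. With one change of weight, the proof of (a) also works for $2<p<3$, see Remark \ref{small p}.

\subsection{The idea}

\paragraph{One transport equation} Extend $w=ru$ to an odd function of $r\in\Rm$. Then $z=w_t+w_r$ satisfies $z_t-z_r=-f$, where $f=r|u|^{p-1}u$, and $\|z\|_{L^2(\Rm)}$ is a constant multiple of the $\dot H^1\times L^2$ norm of the solution. It therefore suffices for scattering that
\begin{equation}\label{goal}
 s\longmapsto\int_0^\infty|f(s-t,t)|\,dt\quad\hbox{belongs to } L^2(\Rm).
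\end{equation}
This is weaker than the usual condition $f\in L^1_tL^2_r$, and it holds at the endpoint.

\paragraph{Scattering} A weighted Morawetz estimate bounds the space-time integral of $m=|r|^{\kappa_0-p}|w|^{p+1}$. We show that on every characteristic line
\[
 \left(\int|f|\,dt\right)^2\lesssim\int m\,dt .
\]
Integration over the lines gives \eqref{goal}.

\paragraph{The $L^pL^{2p}$ norm} By \eqref{goal}, $z$ is dominated by a travelling $L^2$ profile. Hence $\int_0^\infty|w_r(r,t)|^2dt$ is bounded uniformly in $r$. One interpolation inequality combines this with the Morawetz estimate and gives the rate.

\paragraph{Sources of the ingredients} The weighted Morawetz estimate is due to Shen \cite[Proposition 3.1]{Sinward} and is related to the estimates in \cite{Morawetz,DR,Yang}. We give a direct proof. The function $z$ is the radial form of the Lax--Phillips translation representation \cite{LP}, and integration along characteristics is central to \cite{Sdist}. Lemma \ref{pointwise} is a weighted radial inequality in the tradition of \cite{Strauss,CKN}; its case $\alpha=0$, $\theta=p-1$ is \cite[Lemma 2.4]{Sinward}. The inequality on each line is of Carlson--Levin type \cite{Carlson,Levin}. To our knowledge, the bound \eqref{goal} under the present hypotheses, and its use for both parts of the theorem, are new.

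\subsection{The Structure of This Paper}

Section 2 contains the reduction to one dimension and the pointwise inequality. The weighted Morawetz estimate is proved in Section 3, and Theorem \ref{main} in Section 4.

\section{Preliminary Results}

\subsection{Notations and Transformation to 1D}\label{setting}

\paragraph{Constants} Implicit constants in $\lesssim$ depend only on $p,\kappa,E,K$.

\paragraph{Solutions} We use the standard existence theory, which rests on Strichartz estimates and energy conservation \cite{GVglobal,GVstr}. Finite-energy data give a unique global solution with
\begin{equation}\label{class}
 (u,u_t)\in C(\Rm;\dot H^1\times L^2),\qquad u\in L^p_{\rm loc}(\Rm;L^{2p}(\Rm^3)).
\end{equation}
It satisfies Duhamel's formula, conserves $E$, and is radial if the data are.

\paragraph{The one-dimensional variables} Write $u(r,t)$ for the value of $u$ at $|x|=|r|$. For $r\in\Rm$ put
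\[
 w=ru,\qquad z=w_t+w_r,\qquad f=\frac{|w|^{p-1}w}{|r|^{p-1}},\qquad G=\frac{1}{p+1}\cdot\frac{|w|^{p+1}}{|r|^{p-1}} .
\]
For radial $u\in\dot H^1(\Rm^3)$, the function $w$ is locally absolutely continuous in $r$ and vanishes at $r=0$. It satisfies $4\pi\int_0^\infty w_r^2\,dr=\|u\|_{\dot H^1}^2$ and Hardy's inequality $\int_0^\infty u^2dr\leq4\int_0^\infty w_r^2\,dr$. Since $w_r$ is even and $w_t$ is odd, we have $2w_r(r,t)=z(r,t)+z(-r,t)$ and
\begin{equation}\label{norms}
 \sqrt{2\pi}\,\|z\|_{L^2(\Rm)}=\|(u,u_t)\|_{\dot H^1\times L^2},\qquad
 \sqrt{2\pi}\,\|f\|_{L^2(\Rm)}=\|u\|^p_{L^{2p}(\Rm^3)} .
\end{equation}
The hypothesis of the theorem reads
\begin{equation}\label{K}
 K=4\pi\int_0^\infty\max\{1,r^\kappa\}\left(z(r,0)^2+2G(r,0)\right)dr<\infty .
\end{equation}

For a radial free wave, $z(r,t)=z(r+t,0)$. So the linear map $(u,u_t)\mapsto z$ sends $\mathbf S_L(-t)(u(t),u_t(t))$ to the function $s\mapsto z(s-t,t)$, and Duhamel's formula becomes
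\begin{equation}\label{duhamel}
 z(s-t,t)=z(s,0)-\int_0^tf(s-t',t')\,dt' .
\end{equation}
Here $f\in L^1_{\rm loc}(\Rm_t;L^2(\Rm))$ by \eqref{class} and \eqref{norms}. We take the right-hand side of \eqref{duhamel} as the representative of $z$. For almost every $s$ it is a locally absolutely continuous function of $t$.

\subsection{A Weighted Pointwise Estimate}

\begin{lemma}\label{pointwise}
Let $w$ be locally absolutely continuous on $[0,\infty)$ with $w(0)=0$, and let $\alpha,\theta\geq0$. Then for $r>0$
\[
 |w(r)|^{p+3}\leq\left(\frac{p+3}{2}\right)^2r^{\alpha+\theta}\int_0^r\frac{|w'(\rho)|^2}{\rho^\alpha}\,d\rho\int_0^r\frac{|w(\rho)|^{p+1}}{\rho^\theta}\,d\rho .
\]
\end{lemma}
\begin{proof}
We have $|w(r)|^{\frac{p+3}{2}}\leq\frac{p+3}{2}\int_0^r|w'||w|^{\frac{p+1}{2}}d\rho$. Insert the factor $(r/\rho)^{\frac{\alpha+\theta}{2}}\geq1$ and apply the Cauchy--Schwarz inequality.
\end{proof}

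\section{Weighted Morawetz}

\begin{proposition}\label{morawetz}
Under the hypotheses of Theorem \ref{main},
\[
 \sup_{t\geq0}\int_0^\infty(1+r+t)^\kappa G\,dr+\int_0^\infty\!\!\int_0^\infty(1+r+t)^\kappa\,\frac{G}{r}\,dr\,dt\lesssim1 .
\]
\end{proposition}
\begin{proof}
Fix $T>0$ and $N>1$. Let $\Omega=(0,\infty)\times(0,T)$ and $a(s)=\min\{1+s,N\}^\kappa$. The functions $fw_t$, $fw_r$ and $(p+1)G/r=fu$ are integrable on $\Omega$, by \eqref{class}, \eqref{norms} and Hardy's inequality.

By \eqref{duhamel}, the derivative of $\frac12z(s-t,t)^2$ in $t$ is $-(fz)(s-t,t)$. Hence for almost every $s>0$
\[
 \int_0^{\min\{s,T\}}(fz)(s-t,t)\,dt\leq\frac12z(s,0)^2 .
\]
Multiplying by $a(s)$ and integrating over $s>0$, we get
\begin{equation}\label{kinetic}
 \iint_\Omega a(r+t)\,fz\,dr\,dt\leq\frac12\int_0^\infty a(r)z(r,0)^2\,dr .
\end{equation}

Next, $G_t=fw_t$ and $G_r=fw_r-(p-1)G/r$. Thus $G\in W^{1,1}(\Omega)$, and its trace on $r=0$ vanishes because $G/r$ is integrable. We substitute $fz=G_t+G_r+(p-1)G/r$ in \eqref{kinetic} and integrate by parts:
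\begin{align*}
 \int_0^\infty a(r+T)G(r,T)\,dr&+\iint_\Omega\left(\frac{p-1}{r}\,a(r+t)-2a'(r+t)\right)G\,dr\,dt\\
 &\leq\int_0^\infty a(r)\left(\frac12z(r,0)^2+G(r,0)\right)dr\leq\frac{K}{4\pi} .
\end{align*}
The last step uses \eqref{K} and $a(r)\leq2\max\{1,r^\kappa\}$. Since $a'(r+t)\leq\kappa a(r+t)/r$, the bracket in the double integral is at least $(p-1-2\kappa)a(r+t)/r$, and $p-1-2\kappa>0$. Now let $N\to\infty$ and take the supremum over $T$.
\end{proof}

\section{Proof of Main Theorem}

\subsection{Proof of Scattering Part}\label{sec a}

\begin{proposition}\label{key}
Under the hypotheses of Theorem \ref{main}, the function
\[
 h(s)=|z(s,0)|+\int_0^\infty|f(s-t,t)|\,dt,\qquad s\in\Rm,
\]
satisfies $\|h\|_{L^2(\Rm)}\lesssim1$.
\end{proposition}
\begin{proof}
Put $\beta=\frac{p-2}{p+1}>0$, so that
\[
 \kappa_0=1-2\beta,\qquad p-1-\kappa_0=(p+3)\beta,\qquad 1-p=-(p+1)\beta-1 .
\]
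Apply Lemma \ref{pointwise} with $\alpha=0$ and $\theta=p-1-\kappa_0$. The first integral there is bounded by the energy. The second is at most $(p+1)\int_0^\infty r^{\kappa_0}G\,dr$, which is bounded by Proposition \ref{morawetz}. Therefore
\begin{equation}\label{growth}
 |w(r,t)|\lesssim|r|^\beta,\qquad r\in\Rm,\ t\geq0 .
\end{equation}
Proposition \ref{morawetz} also shows that the function
\[
 m=|r|^{-2\beta}|w||f|=(p+1)|r|^{\kappa_0-1}G
\]
satisfies $\int_0^\infty\int_\Rm m\,dr\,dt\lesssim1$.

Let $\lambda>0$. Where $|w|\geq\lambda|r|^{2\beta}$ we have $|f|\leq m/\lambda$. Elsewhere we insert the two bounds $|w|<\lambda|r|^{2\beta}$ and \eqref{growth} into $|f|=|r|^{-(p+1)\beta-1}|w|^p$. In all cases
\[
 |f(r,t)|\lesssim\frac{m(r,t)}{\lambda}+\min\left\{\lambda^p|r|^{(p-1)\beta-1},\ |r|^{-\beta-1}\right\}.
\]
The integral of the last term over $r\in\Rm$ is $\lesssim\lambda$, as one sees by splitting at $|r|=\lambda^{-1/\beta}$. We integrate along the line $r=s-t$ and optimize in $\lambda$:
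\[
 \int_0^\infty|f(s-t,t)|\,dt\lesssim\inf_{\lambda>0}\left(\frac1\lambda\int_0^\infty m(s-t,t)\,dt+\lambda\right)
 =2\left(\int_0^\infty m(s-t,t)\,dt\right)^{1/2}.
\]
Squaring and integrating in $s$ bounds the second term of $h$ in $L^2$. The first term is bounded by \eqref{norms}.
\end{proof}

\paragraph{Proof of part (a)} By \eqref{duhamel} and Proposition \ref{key}, $z(s-t,t)$ has a limit $z_\infty(s)$ as $t\to+\infty$ for almost every $s$, and $|z(s-t,t)|\leq h(s)$. By dominated convergence the limit also holds in $L^2(\Rm)$. By \eqref{norms}, $\mathbf S_L(-t)(u(t),u_t(t))$ is then Cauchy in $\dot H^1\times L^2$. Call its limit $(v_0,v_1)$. Since $\mathbf S_L(t)$ is unitary,
\begin{equation}\label{distance}
 \big\|(u(t),u_t(t))-\mathbf S_L(t)(v_0,v_1)\big\|_{\dot H^1\times L^2}=\sqrt{2\pi}\,\|z(\cdot-t,t)-z_\infty\|_{L^2(\Rm)}\longrightarrow0 .
\end{equation}
This proves (a). \qed

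\subsection{Proof of Finite $L^pL^{2p}$ Norm}

Now assume $\kappa>\kappa_0$. Set
\[
 \alpha=\frac{2(p-3)}{p-1}\in[0,1),\qquad X(t)=\int_0^\infty\frac{w_r(r,t)^2}{r^\alpha}\,dr,\qquad M(t)=\int_0^\infty\frac{|w(r,t)|^{p+1}}{r^p}\,dr .
\]

\paragraph{Interpolation at a fixed time} Since $\alpha+p=\frac{(p+3)(p-2)}{p-1}$, Lemma \ref{pointwise} with $\theta=p$ gives $r^{2-p}|w|^{p-1}\lesssim(XM)^{\frac{p-1}{p+3}}$ for $r>0$. Hence
\begin{equation}\label{interp}
 \|u(t)\|_{L^{2p}}^{p}=\left(4\pi\int_0^\infty r^{2-p}|w|^{p-1}\cdot\frac{|w|^{p+1}}{r^p}\,dr\right)^{1/2}\lesssim X(t)^{\frac{p-1}{2(p+3)}}M(t)^{\frac{p+1}{p+3}} .
\end{equation}

\paragraph{Integration in time} We claim that for every $T>0$
\begin{equation}\label{XM}
 \int_T^{2T}X(t)\,dt\lesssim T^{1-\alpha},\qquad\int_T^{2T}M(t)\,dt\lesssim T^{-\kappa}.
\end{equation}
The second bound is contained in Proposition \ref{morawetz}. For the first, $|z(r,t)|\leq h(r+t)$ gives $2|w_r(r,t)|\leq h(t+r)+h(t-r)$ for $t\geq0$. So for almost every $r$
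\[
 \int_0^\infty w_r(r,t)^2\,dt\leq\|h\|_{L^2}^2\lesssim1 .
\]
Using this for $r<T$ and the energy for $r>T$, we find
\[
 \int_T^{2T}X(t)\,dt\lesssim\int_0^Tr^{-\alpha}\,dr+T\cdot T^{-\alpha}\lesssim T^{1-\alpha},
\]
which proves \eqref{XM}.

The two exponents in \eqref{interp} add up to $1-\frac{5-p}{2(p+3)}<1$. By H\"older's inequality, \eqref{XM} and the identity $(1-\alpha)(p-1)=5-p$,
\[
 \int_T^{2T}\|u(t)\|^p_{L^{2p}}\,dt\lesssim T^{\frac{5-p}{2(p+3)}}\cdot T^{\frac{(1-\alpha)(p-1)}{2(p+3)}}\cdot T^{-\frac{\kappa(p+1)}{p+3}}=T^{-\frac{p+1}{p+3}(\kappa-\kappa_0)} .
\]
Summing over $T=2^jt$, $j\geq0$, gives the second inequality in (b). Together with \eqref{class}, it shows that $u\in L^pL^{2p}(\Rm^+\times\Rm^3)$.

\paragraph{Convergence rate} By \eqref{duhamel}, Minkowski's inequality and \eqref{norms}, the distance in \eqref{distance} is at most
\[
 \sqrt{2\pi}\int_t^\infty\|f(\cdot,t')\|_{L^2(\Rm)}\,dt'=\|u\|^p_{L^pL^{2p}([t,\infty)\times\Rm^3)} .
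\]
This is the first inequality in (b), and the proof of Theorem \ref{main} is complete. \qed

\begin{remark}\label{small p}
Part (a) also holds for $2<p<3$, for finite-energy radial solutions as in Section \ref{setting} with $K<\infty$ for $\kappa=\kappa_0$. To see this, replace $a(r+t)$ in Section 3 by $a(r)$, a weight of the kind used in \cite{DR,Yang}. Since $a(s-t)$ is positive and nonincreasing in $t$, an integration by parts along each line shows that \eqref{kinetic} still holds. The term $2a'$ becomes $a'$, so the coefficient $p-1-2\kappa$ becomes $p-1-\kappa_0=(p+3)\beta>0$. Thus Proposition \ref{morawetz} holds with the weight $(1+r)^{\kappa_0}$. Section \ref{sec a} uses only this estimate and $\beta>0$. For comparison, the three-dimensional case of \cite{LS} requires $p>\sqrt7$ and a weight on the full energy.
\end{remark}

\end{document}
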